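\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{float}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Tau}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\operatorname{Aff}}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\title{Nested supports and point modules of Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenfeld, Vendramin and Venkatesh determined the degrees in which truncated point modules exist for the known finite-dimensional Nichols algebras of simple Yetter--Drinfeld modules over non-abelian groups. We give a short proof of their theorem that needs no computer calculation and no presentation of the algebras. It rests on the observation that, over a braided rack, the quadratic relations force consecutive supports of a point module to be nested. We also give an elementary proof of their theorem on affine racks of prime size.
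\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nichols algebras}
A finite rack $X$ and a $2$-cocycle $q$ with values in a field $K$ determine a graded algebra $\B(X,q)$, called their Nichols algebra. Deciding when it is finite-dimensional is a central step in the classification of pointed Hopf algebras; see \cite{AG}. For simple Yetter--Drinfeld modules over non-abelian groups, examples are scarce. Table~\ref{tab:examples} shows the fourteen listed in \cite{GVV}.

\subsection{Noncommutative projective geometry}
Let $A$ be a connected graded algebra generated in degree one. An \emph{$n$-truncated point module} over $A$ is a graded left module
\[
M=Ke_0\oplus\cdots\oplus Ke_n,\qquad \deg e_i=i,
\]
generated by $e_0$. We write $\Gamma_n(A)$ for the set of isomorphism classes of such modules. These sets play the role of the points of a projective variety \cite{ATV}. Truncation maps $\Gamma_{n+1}(A)$ to $\Gamma_n(A)$, so once one of them is empty, so are all the later ones.

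The study of point modules of Nichols algebras was suggested in \cite{An}. Greenfeld, Mathison, Saini and Wynn \cite{GMSW} proved that $\Gamma_2$ is empty for the Fomin--Kirillov algebras, and Greenfeld, Vendramin and Venkatesh \cite{GVV} then settled all the examples in the table.

\subsection{Main results}
Our purpose is to give a simpler proof of their classification.

\begin{thm}[{\cite[Theorem 1.4]{GVV}}]\label{thm:table}
The truncated point spaces of the Nichols algebras in Table~\ref{tab:examples} are as stated in its last column. In particular, none of these algebras has a $3$-truncated point module.
\end{thm}

\begin{table}[H]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
Rack & Cocycle & Char. & Dimension & Point spaces\\ \hline
$(12)^{\mathbb{S}_3}$ & $-1$ & any & $12$ & $\Gamma_2=\emptyset$\\ \hline
$(12)^{\mathbb{S}_3}$ & $\zeta$ & $2$ & $432$ & $\Gamma_2\neq\emptyset,\ \Gamma_3=\emptyset$\\ \hline
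$\Tau$ & $1=-1$ & $2$ & $36$ & $\Gamma_2=\emptyset$\\ \hline
$\Tau$ & $-1$ & $\neq2$ & $72$ & $\Gamma_2=\emptyset$\\ \hline
$\Tau$ & $\psi$ & any & $5184$ & $\Gamma_2\neq\emptyset,\ \Gamma_3=\emptyset$\\ \hline
$\Aff(5,2)$, $\Aff(5,3)$ & $-1$ & any & $1280$ & $\Gamma_2=\emptyset$\\ \hline
$(12)^{\mathbb{S}_4}$ & $-1$ or $\chi$ & any & $576$ & $\Gamma_2=\emptyset$\\ \hline
$(1234)^{\mathbb{S}_4}$ & $-1$ & any & $576$ & $\Gamma_2=\emptyset$\\ \hline
$\Aff(7,3)$, $\Aff(7,5)$ & $-1$ & any & $326592$ & $\Gamma_2=\emptyset$\\ \hline
$(12)^{\mathbb{S}_5}$ & $-1$ or $\chi$ & any & $8294400$ & $\Gamma_2=\emptyset$\\ \hline
\end{tabular}
\caption{The algebras of Theorem~\ref{thm:table}. The dimensions only identify the examples and are not used.}\label{tab:examples}
\end{table}

The proof in \cite{GVV} has four parts. Braided racks with the cocycle $-1$ are handled by comparing Hurwitz orbits with the supports of a module. The racks of size five are handled by listing orbits and subsets, and the cocycle $\chi$ by quoting \cite{GMSW}. Most of the work concerns the algebras of dimensions $432$ and $5184$. For each of them, the relations are computed in Magma, and the resulting equations are examined according to the number of non-zero coordinates of a solution.

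We keep the idea of comparing orbits with supports, which is due to \cite[Proposition 3.4 and Corollary 3.5]{GVV}. What is new is that this comparison says something even when the generators do not square to zero: consecutive supports are nested, and any three consecutive supports have a common element (Proposition~\ref{prop:nested}). This one statement covers twelve of the fourteen algebras, including the two difficult ones. For the remaining two it is enough to follow a single orbit (Proposition~\ref{prop:five}).

The last section is independent of Theorem~\ref{thm:table}. It gives a short proof of the following result, whose characteristic zero case is deduced in \cite[Theorem 1.3]{GVV} from Tao's uncertainty principle \cite{Tao}.

\begin{thm}\label{thm:affine}
Let $p$ be a prime and $\alpha\in\F_p\setminus\{0,1\}$. If $K$ has characteristic $0$ or $p$, then $\Gamma_2(\B(\Aff(p,\alpha),-1))=\emptyset$.
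\end{thm}

The further results of \cite{GVV}, such as those on thick point modules and on $(12)^{\mathbb{S}_3}$ with a cubic root of unity in characteristic zero, are not treated here.

\medskip

\emph{Conventions.} The field $K$ is arbitrary unless stated otherwise. Whenever $\zeta$ appears, it is an element of $K$ with $1+\zeta+\zeta^2=0$.

\section{Racks and their Nichols algebras}

For us a \emph{rack} is a finite non-empty subset $X$ of a group that is closed under $x\triangleright y=xyx^{-1}$. Let $V=KX$. A \emph{$2$-cocycle} is a map $q\colon X\times X\to K^\times$ for which
\[
c(x\otimes y)=q_{x,y}\,(x\triangleright y)\otimes x
\]
satisfies the braid equation. The algebra $\B(X,q)$ is the quotient of the tensor algebra of $V$ by the kernels of the quantum symmetrizers $\mathcal{S}_n$, $n\geq 2$. We need only
\[
\mathcal{S}_2=I+c,\qquad \mathcal{S}_3=I+c_1+c_2+c_1c_2+c_2c_1+c_1c_2c_1,
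\]
where $c_1=c\otimes I$ and $c_2=I\otimes c$. They multiply $x\otimes x$ by $1+q_{x,x}$ and $x\otimes x\otimes x$ by $(1+q_{x,x})(1+q_{x,x}+q_{x,x}^2)$, respectively. Thus, in $\B(X,q)$,
\begin{equation}\label{eq:powers}
x^2=0\quad\text{if }q_{x,x}=-1,\qquad\qquad x^3=0\quad\text{if }q_{x,x}=\zeta.
\end{equation}

\begin{exa}
Let $F$ be a finite field and $\alpha\in F\setminus\{0,1\}$. The \emph{affine rack} $\Aff(|F|,\alpha)$ is the set $F$ with $x\triangleright y=(1-\alpha)x+\alpha y$. It embeds in the affine group of $F$ by sending $x$ to the map $y\mapsto x\triangleright y$.
\end{exa}

\begin{exa}\label{exa:psi}
Let $\Tau=(123)^{\mathbb{A}_4}$. Since $\mathbb{A}_4$ is the affine group of $\F_4$, we have $\Tau\cong\Aff(4,\omega)$ with $1+\omega+\omega^2=0$. The cocycle $\psi$ tabulated in \cite[Example 2.4]{GVV} has $\psi(x,y)=-\zeta$ when $x$, $y$ and $(243)$ are pairwise distinct, and $\psi(x,y)=\zeta$ otherwise.
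\end{exa}

\begin{exa}
On $(12)^{\mathbb{S}_n}$, the cocycle $\chi$ is defined as follows. For $y=(ij)$ with $i<j$, put $\chi(x,y)=1$ if $x(i)<x(j)$, and $\chi(x,y)=-1$ otherwise.
\end{exa}

The \emph{Hurwitz orbits} are the orbits on $X^2$ of the permutation
\[
\sigma(x,y)=(x\triangleright y,x).
\]
Each pair $(x,x)$ is fixed, and the orbits of the other pairs are called \emph{off-diagonal}. We say that an orbit $C$ is \emph{balanced} if $\prod_{(x,y)\in C}q_{x,y}=(-1)^{|C|}$. For $q\equiv-1$, every orbit is balanced. The next fact is standard \cite{GG,GHV}.

\begin{lem}\label{lem:orbit}
A balanced orbit $C$ gives a relation $\sum_{(x,y)\in C}a_{x,y}\,xy=0$ in $\B(X,q)$ with all $a_{x,y}\in K^\times$.
\end{lem}

\begin{proof}
Take $(x,y)\in C$, and put $u=x\otimes y$ and $m=|C|$. The vectors $(-c)^iu$, $0\leq i<m$, are non-zero multiples of the $m$ basis tensors indexed by $C$. Applying $I+c$ to their sum gives $u-(-c)^mu$, which is zero because $C$ is balanced.
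\end{proof}

\section{Point modules and their supports}

Let $A$ be generated by a set $X$ of elements of degree one, and let $M$ be an $n$-truncated point module over $A$. The \emph{supports} of $M$ are the sets
\[
T_i=\{x\in X : xe_i\neq0\},\qquad 0\leq i<n.
\]
They are non-empty, since $e_0$ generates $M$. For $0\le i\leq n-2$,
\begin{equation}\label{eq:support}
xy\,e_i\neq0\iff x\in T_{i+1}\text{ and }y\in T_i.
\end{equation}

\subsection{Nested supports}

\begin{prop}\label{prop:nested}
Suppose that for all $x,y\in X$ there is $z\in X$ such that
\begin{equation}\label{eq:exchange}
xy\in K\,zx+K\,yz\qquad\text{in }A.
\end{equation}
If $n\in\{2,3\}$ and $M$ is an $n$-truncated point module, then $x^ne_0\neq0$ for some $x\in X$.
\end{prop}

\begin{proof}
We must show that the supports have a common element.

Let $x\in T_{i+1}$ and $y\in T_i$. Then $xy\,e_i\neq0$, so \eqref{eq:exchange} gives $zx\,e_i\neq0$ or $yz\,e_i\neq0$. Hence $x\in T_i$ or $y\in T_{i+1}$. As $x$ and $y$ were arbitrary, \emph{one of $T_i$, $T_{i+1}$ contains the other}. This settles $n=2$.

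Let $n=3$ and suppose that $T_0\cap T_1\cap T_2=\emptyset$. Since $T_1$ meets both $T_0$ and $T_2$, it is contained in neither. So it contains both, and $T_0\cap T_2=\emptyset$. Choose $x\in T_2$ and $y\in T_0$, and take $z$ as in \eqref{eq:exchange}. Both $x$ and $y$ lie in $T_1$, so $xy$ kills neither $e_0$ nor $e_1$. Now
\begin{align*}
x\notin T_0&\implies zx\,e_0=0\implies yz\,e_0\neq0\implies z\in T_0,\\
y\notin T_2&\implies yz\,e_1=0\implies zx\,e_1\neq0\implies z\in T_2.
\end{align*}
This contradicts $T_0\cap T_2=\emptyset$.
\end{proof}

\subsection{Nichols algebras of braided racks}

A rack is \emph{braided} \cite{HLV} if any two of its elements satisfy $x\triangleright y=y$ or $x\triangleright(y\triangleright x)=y$. In the ambient group this says $xy=yx$ or $xyx=yxy$. Let $x\neq y$ and $z=x\triangleright y$. In the first case $z=y$. In the second, $x,y,z$ are distinct and the braid relation gives $z\triangleright x=y$ and $y\triangleright z=x$. So the Hurwitz orbit of $(x,y)$ is, respectively,
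\begin{equation}\label{eq:orbits}
\{(x,y),(y,x)\}\qquad\text{or}\qquad\{(x,y),(z,x),(y,z)\}.
\end{equation}

\begin{cor}\label{cor:braided}
Let $X$ be a braided rack and $q$ a $2$-cocycle for which every off-diagonal orbit is balanced. Put $\B=\B(X,q)$.
\begin{enumerate}
\item If $q_{x,x}=-1$ for all $x$, then $\Gamma_2(\B)=\emptyset$.
\item If $q_{x,x}=\zeta$ for all $x$, then $\Gamma_2(\B)\neq\emptyset$ and $\Gamma_3(\B)=\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
Condition \eqref{eq:exchange} holds with $z=x\triangleright y$. This is trivial for $x=y$, and follows from Lemma~\ref{lem:orbit} and \eqref{eq:orbits} otherwise. Both emptiness statements now follow from Proposition~\ref{prop:nested} and \eqref{eq:powers}.

In case (2), fix $x\in X$. Since $\sigma$ fixes $(x,x)$, the map $I+c$ multiplies the coefficient of $x\otimes x$ in any tensor by $1+\zeta=-\zeta^2\neq0$. Thus no quadratic relation involves $x^2$. Sending $x$ to $t$ and the other generators to $0$ therefore defines a surjection $\B\to K[t]/(t^3)$, whose target is a $2$-truncated point module.
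\end{proof}

\subsection{The racks of size five}

\begin{prop}\label{prop:five}
For $\alpha\in\{2,3\}$ we have $\Gamma_2(\B(\Aff(5,\alpha),-1))=\emptyset$.
\end{prop}

\begin{proof}
Suppose that there is a $2$-truncated point module. Its supports $T_0,T_1\subseteq\F_5$ are disjoint by \eqref{eq:powers}. Translations are automorphisms of the rack, so we may assume that $0\in T_1$. Let $y\in T_0$. Since $\alpha^2=-1$, the orbit of $(0,y)$ is
\[
(0,y),\quad(\alpha y,0),\quad((1+\alpha)y,\alpha y),\quad(y,(1+\alpha)y).
\]
The first pair lies in $T_1\times T_0$, while the second and fourth do not. By Lemma~\ref{lem:orbit} and \eqref{eq:support}, the third does. Hence $\alpha T_0\subseteq T_0$, and as $\alpha$ generates $\F_5^\times$, we get $T_0=\F_5^\times$. But then $(1+\alpha)y\in T_0\cap T_1$, a contradiction.
\end{proof}

\section{Finite-dimensional Nichols algebras}

It remains to check the hypotheses of Corollary~\ref{cor:braided}.

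\begin{proof}[Proof of Theorem~\ref{thm:table}]
The racks of size five are covered by Proposition~\ref{prop:five}. The other racks in the table are known to be braided \cite{HLV}, for the following reasons. Two transpositions commute or satisfy the braid relation. In an affine rack,
\[
x\triangleright(y\triangleright x)=y+(1-\alpha+\alpha^2)(x-y),
\]
and $1-\alpha+\alpha^2=0$ for $\Tau$, $\Aff(7,3)$ and $\Aff(7,5)$. Finally, view $\mathbb{S}_4$ as the rotation group of a cube. The $4$-cycles are the quarter turns about the six unit vectors along the axes. Parallel vectors give commuting rotations, and for perpendicular vectors $x\triangleright y$ is the cross product, so $x\triangleright(y\triangleright x)=y$.

\medskip

\noindent\emph{The cocycle $-1$.} All orbits are balanced, and Corollary~\ref{cor:braided}(1) applies.

\medskip

\noindent\emph{The cocycle $\chi$.} We have $\chi(x,x)=-1$, and $\chi(x,y)=1$ for disjoint $x,y$. For $i<j<k$ and distinct $x,y\in\{(ij),(jk),(ik)\}$, we have $\chi(x,y)=-1$ exactly when $x=(ik)$. So the product of $\chi$ is $1$ over an orbit of size two and $-1$ over an orbit of size three. Corollary~\ref{cor:braided}(1) applies.

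\medskip

\noindent\emph{The cocycles $\zeta$ and $\psi$.} Both take the value $\zeta$ on the diagonal. In $(12)^{\mathbb{S}_3}$ and in $\Tau$ distinct elements do not commute, so by \eqref{eq:orbits} an off-diagonal orbit is the set of edges of an oriented triangle. The product of the constant cocycle $\zeta$ over such an orbit is $\zeta^3=1$, which equals $-1$ in characteristic two. The cocycle $\psi$ takes the value $-\zeta$ on one edge if $(243)$ is a vertex of the triangle, and on all three edges otherwise. Either way its product is $-\zeta^3=-1$. Corollary~\ref{cor:braided}(2) applies to both algebras.
\end{proof}

\section{Affine racks at the cocycle \texorpdfstring{$-1$}{-1}}

The quadratic relations used below are those of \cite[Section 5]{GVV}. The passage to characteristic $p$ is borrowed from the proof of Chebotar\"ev's theorem by Frenkel \cite{Fr}, and the closing computation is of the kind used in algebraic proofs of the Cauchy--Davenport theorem \cite{ANR,Luo}.

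We use Chevalley's extension theorem \cite[Theorem 10.2]{Mat}: if $D$ is a subring of a field $K$ and $\mathfrak{p}$ is a prime ideal of $D$, then $K$ has a valuation ring containing $D$ whose maximal ideal meets $D$ in $\mathfrak{p}$.

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Write $x_g$, $g\in\F_p$, for the generators. A $2$-truncated point module gives non-zero vectors $\lambda,\mu\in K^p$ with $x_ge_0=\lambda_ge_1$ and $x_ge_1=\mu_ge_2$. Since $c=-\sigma$ on basis tensors, the sum over any $\sigma$-stable set of pairs lies in $\ker(I+c)$. The function $(g,h)\mapsto g+\alpha h$ is $\sigma$-invariant. Therefore
\begin{equation}\label{eq:affine}
\mu_d\lambda_d=0\qquad\text{and}\qquad\sum_{g+\alpha h=d}\mu_g\lambda_h=0\qquad\text{for all }d\in\F_p.
\end{equation}

If $K$ has characteristic zero, choose a valuation ring of $K$ with residue characteristic $p$. Divide each of $\lambda,\mu$ by one of its coordinates of least valuation, and reduce modulo the maximal ideal. The reduced vectors are non-zero and still satisfy \eqref{eq:affine}. So it suffices to rule out \eqref{eq:affine} when $\F_p\subseteq K$.

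Let $r$ and $s$ be the numbers of non-zero coordinates of $\mu$ and $\lambda$. The first equations in \eqref{eq:affine} give $r+s\leq p$. Put $m_k=\sum_g\mu_gg^k$ and $\ell_k=\sum_h\lambda_hh^k$, with $0^0=1$. By the Vandermonde determinant, there is a least $i$ with $m_i\neq0$, and $i<r$. Likewise there is a least $j$ with $\ell_j\neq0$, and $j<s$. For $N=i+j$, the second equations give
\[
0=\sum_{g,h}\mu_g\lambda_h(g+\alpha h)^N=\sum_{k=0}^N\binom Nk\alpha^{N-k}m_k\ell_{N-k}=\binom Ni\alpha^jm_i\ell_j.
\]
The right-hand side is non-zero because $N<p$, a contradiction.
\end{proof}

\end{document}
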